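\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[$\zeta$-reversible groups are prosupersoluble]{Profinite groups in which the probabilistic zeta function counts the subgroups are prosupersoluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated profinite group is called $\zeta$-reversible if its probabilistic zeta function is equal to its subgroup zeta function. We prove that every such group is prosupersoluble of finite rank, and we characterise these groups in terms of their Sylow subgroups. The same method gives a converse to the Euler product formula for nilpotent groups. We also list the finitely generated residually finite groups with $\zeta$-reversible completion. In particular, only $\Z^d$ and $\Z^{d-1}\rtimes_{-1}\Z$ have the subgroup zeta function of $\Z^d$.
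\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated profinite group, let $\beta_n(G)$ be the number of its open subgroups of index $n$, and let $\mu$ be the M\"obius function of its lattice of open subgroups. We compare the formal Dirichlet series
\[
\zeta_G(s)=\sum_{n\ge1}\frac{\beta_n(G)}{n^s}\quad\text{and}\quad
P_G(s)=\sum_{n\ge1}\frac{a_n(G)}{n^s},\quad\text{where } a_n(G)=\sum_{|G:H|=n}\mu(H,G).
\]
The first is the subgroup zeta function of Grunewald, Segal and Smith \cite{GSS}. The second goes back to Hall \cite{hall}: when $G$ is finite, its value at a positive integer $t$ is the proportion of $t$-tuples that generate $G$. Its inverse is the probabilistic zeta function of Boston \cite{boston} and Mann \cite{mann}.

For $G=\widehat\Z$, both $\zeta_G(s)$ and $P_G(s)^{-1}$ are the Riemann zeta function. Damian and Lucchini \cite{revers} call $G$ \emph{$\zeta$-reversible} if $\zeta_G(s)P_G(s)=1$. They gave sufficient conditions for this among prosoluble groups of finite rank, described the torsion-free prosoluble examples of rank two, and studied pro-$p$ groups (see also \cite{cimetta}, and \cite{normal} for the analogue for normal subgroups). The probabilistic zeta function of a $\zeta$-reversible group has nonnegative coefficients, and they asked whether a non-prosoluble group can have this weaker property. A negative answer would have shown that $\zeta$-reversible groups are prosoluble. However, Detomi and Lucchini \cite{DL} found a product of alternating groups with the weaker property, so the signs of the coefficients cannot decide the matter.

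We prove that there is no non-prosoluble $\zeta$-reversible group, and in fact rather more.

\begin{thm}\label{th:main}
Every $\zeta$-reversible finitely generated profinite group is prosupersoluble and has finite rank.
\end{thm}

We can also say exactly how the Sylow subgroups fit together. Let $G$ be prosupersoluble and let $p$ be a prime. The quotient of $G$ by its normal Hall subgroup for the primes greater than $p$ has the form $S\rtimes Q$, where $S$ is a Sylow $p$-subgroup. Put $K=[S,Q]$. We call $G$ \emph{balanced} if, for every $p$, one of the following holds:
\begin{itemize}
\item $K=1$;
\item $S/K\cong\Z_p$, and every open subgroup of $K$ is conjugate in $K$ to a $Q$-invariant subgroup.
\end{itemize}

\begin{thm}\label{th:structure}
For a finitely generated profinite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is $\zeta$-reversible;
\item $\zeta_G(s)=\zeta_A(s)$ for some finitely generated torsion-free abelian profinite group $A$;
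\item $G$ is a balanced prosupersoluble group whose Sylow subgroups are $\zeta$-reversible.
\end{enumerate}
\end{thm}

This reduces the classification to pro-$p$ groups. It is conjectured in \cite{revers} that a pro-$p$ group is $\zeta$-reversible only if all its open subgroups need the same number of generators, and the groups with the latter property are listed in \cite{KS}. We do not settle that conjecture. For completions of abstract groups, however, we obtain a complete list.

\begin{thm}\label{th:abstract}
Let $\Gamma\neq1$ be a finitely generated residually finite group. Then $\widehat\Gamma$ is $\zeta$-reversible if and only if
\[
\Gamma\cong\Z[\lambda,\lambda^{-1}]^k\rtimes_\lambda\Z
\]
for some $k\ge0$ and $\lambda\in\Q^\times$, where a generator of $\Z$ acts as multiplication by $\lambda$. In particular, $\Gamma$ has the same number of subgroups of each finite index as $\Z^d$ if and only if it is isomorphic to $\Z^d$ or to $\Z^{d-1}\rtimes_{-1}\Z$.
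\end{thm}

That $\Z^2$ and the Klein bottle group have the same zeta function is well known (see \cite{dSMS}), and the zeta functions occurring for $k=1$ are those found by Gelman \cite{gelman} for Baumslag--Solitar groups.

Our argument also applies to Euler products. By \cite{sol}, the sequence $a_n(G)$ is multiplicative precisely when $G$ is prosoluble. The sequence $\beta_n(G)$ is multiplicative when $G$ is pronilpotent \cite{GSS}, and groups with multiplicative subgroup growth were considered by Puchta \cite{puchta}. We prove the following.

\begin{thm}\label{th:euler}
Let $G$ be a finitely generated profinite group with an infinite pro-$p$ quotient for every prime $p$ dividing its order. Then $\beta_n(G)$ is multiplicative if and only if $G$ is a balanced prosupersoluble group.
\end{thm}

For instance, a finitely generated group that maps onto $\Z^2$ has multiplicative subgroup growth if and only if all its finite quotients are nilpotent.

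The proof of Theorem \ref{th:main} uses no growth estimate. We order Dirichlet series by the sign of their first nonzero coefficient. In Section \ref{sec:pp} we show that, in this order, passing to suitable subgroups of $p'$-index does not decrease the count of subgroups of $p$-power index. This allows us to divide out the Euler factors, although we know little about them. In Section \ref{sec:res} we assume that $G$ is not prosupersoluble and find an index at which $G$ has more subgroups than $P_G(s)^{-1}$ permits. That index is small enough for the factors outside the prosupersoluble quotient to contribute only linearly. The facts about simple groups needed there are the Feit--Thompson theorem and a theorem of Guralnick, which depends on the classification.

\section{Preliminaries}

Subgroups of profinite groups are closed, homomorphisms are continuous, and $d(G)$ is the least number of topological generators of $G$. We often omit the variable $s$.

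For a Dirichlet series $F=\sum f_n/n^s$ with integer coefficients, let $v(F)$ be the least $n$ with $f_n\ne0$, and put $v(0)=\infty$. We write $F\succeq0$ if $F=0$ or $f_{v(F)}>0$, and $F\succeq F'$ if $F-F'\succeq0$. Products and coefficientwise finite sums of series $F_i\succeq0$ are again $\succeq0$, and for such series $v(\sum F_i)=\min v(F_i)$. For a prime $p$ we put $F^{(p)}=\sum_i f_{p^i}/p^{is}$. The map $F\mapsto F^{(p)}$ is a ring homomorphism.

Let $G$ be a finitely generated profinite group. A proper open subgroup $H$ with $\mu(H,G)\neq0$ is an intersection of maximal subgroups. M\"obius inversion gives
\begin{equation}\label{eq:inv}
\sum_{H}|G:H|^{-s}P_H=1,
\end{equation}
where $H$ runs over the open subgroups. If $N\unlhd G$, then by \cite[Theorem 13]{crown}
\begin{equation}\label{eq:fact}
P_G=P_{G/N}P_{G,N},\quad\text{where}\quad P_{G,N}=\sum_{HN=G}\mu(H,G)|G:H|^{-s}.
\end{equation}
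If $G$ is prosoluble, then $P_G=\prod_i(1-c_i/q_i^s)$, where $q_i$ is the order of the $i$-th factor of a chief series and $c_i$ is the number of its complements \cite{gaschutz,crown}. For a pro-$p$ group $S$ with $d(S)=d$ we have
\begin{equation}\label{eq:prop}
P_S=\prod_{i=0}^{d-1}(1-p^{i-s})=\zeta_{\Z_p^d}^{-1}.
\end{equation}

\begin{lemma}\label{lem:cong}
Let $G$ be $\zeta$-reversible and let $\bar G$ be its maximal pro-$p$ quotient.
\begin{enumerate}
\item $\bar G$ is trivial or infinite.
\item If $\bar G=1$ and $p\nmid e$, then the number of subgroups of index $e$ in $G$ that map onto $C_p$ is divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number of conjugates of a non-normal subgroup of $p$-power index is divisible by $p$. Hence $\zeta_G^{(p)}\equiv\zeta_{\bar G}$ and $P_G^{(p)}\equiv P_{\bar G}$ modulo $p$. If $\bar G\neq1$, it follows from \eqref{eq:prop} that $\zeta_{\bar G}\equiv(1-p^{-s})^{-1}$, so $\bar G$ is infinite.

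(2) By \cite[Theorem 4.5]{HIO}, $|N_G(H):H|$ divides $\mu(H,G)|G:HG'|$ for every open subgroup $H$. Here $|G:HG'|$ is prime to $p$, so summing over conjugacy classes shows that $p\mid a_n(G)$ whenever $p\mid n$. Thus, modulo $p$, the series $P_G$ and its inverse are supported on integers prime to $p$. In particular $p\mid\beta_{ep}(G)$.

Count the pairs $U\unlhd K$ with $|G:K|=e$ and $|K:U|=p$. If $p$ divides $|N_G(U):U|$, then the number of pairs with first entry $U$ is $1$ modulo $p$, by Sylow's theorem. The other subgroups $U$ of index $ep$ occur in no pair, and lie in conjugacy classes of size divisible by $p$. So the number of pairs is congruent to $\beta_{ep}(G)$, hence to $0$. On the other hand, the number of pairs with second entry $K$ is $1$ modulo $p$ if $K$ maps onto $C_p$, and is zero otherwise.
\end{proof}

Guralnick \cite[Theorem 1]{gur} listed the proper subgroups of prime power index in the nonabelian finite simple groups. All of them are maximal, and this is the only consequence that we use.

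\begin{lemma}\label{lem:gur}
Let $A=S_1\times\dots\times S_k$ be a product of nonabelian finite simple groups, and let $H\le A$ have prime power index. Then $H=\prod(H\cap S_i)$, and each $H\cap S_i$ is either $S_i$ or a maximal subgroup of $S_i$. In particular $N_A(H)=H$.
\end{lemma}

\begin{proof}
The index $|S_i:H\cap S_i|$ divides $|A:H|$. So $H\cap S_i$ is $S_i$ or is maximal, and in both cases it is self-normalising in $S_i$. It is normal in the projection of $H$ to $S_i$, and therefore equals that projection.
\end{proof}

The next lemma is a variant of the familiar relation between subgroups of $K\times\Z$ and conjugacy classes of subgroups of $K$.

\begin{lemma}\label{lem:torus}
Let $T$ be a finitely generated profinite group with $T/K\cong\Z_p$, and let $T_i/K$ be the subgroup of index $p^i$ in $T/K$. Then
\[
\zeta_T^{(p)}=\sum_{i\ge0}p^{-is}\sum_L|K:L|^{1-s},
\]
where $L$ runs over representatives of the $T_i$-invariant $K$-conjugacy classes of open subgroups of $p$-power index in $K$.
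\end{lemma}

\begin{proof}
If $W$ has $p$-power index in $T$, then $WK=T_i$ for some $i$, and the class of $L=W\cap K$ is $T_i$-invariant. Conversely, for such $i$ and $L$, the group $N_{T_i}(L)/L$ is an extension of the finite $p$-group $N_K(L)/L$ by $\Z_p$. So there are exactly $|N_K(L):L|$ complements $W/L$. The class of $L$ thus accounts for $|K:L|$ subgroups, each of index $p^i|K:L|$.
\end{proof}

\section{Subgroups of prime power index}\label{sec:pp}

In this section and the next, $G$ is a finitely generated profinite group whose maximal pro-$p$ quotient is trivial or infinite for every prime $p$. By Lemma \ref{lem:cong} this includes the $\zeta$-reversible groups. Let $\pi$ be the set of primes for which that quotient is infinite. Every finite abelian quotient of $G$ is a $\pi$-group.

Let $R$ be the smallest normal subgroup such that $G/R$ is a prosupersoluble pro-$\pi$ group, and let $\cT$ be the set of open subgroups containing $R$. For $T\in\cT$ and $p\in\pi$, the group $T/R$ has an infinite pro-$p$ quotient. The \emph{depth} of an open subgroup $U$ is
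\[
\delta(U)=|R:U\cap R|=|UR:U|.
\]
For $T\in\cT$ we put $Z_T=\sum_{UR=T}\delta(U)^{-s}$, so that
\begin{equation}\label{eq:zeta}
\zeta_G=\sum_{T\in\cT}|G:T|^{-s}Z_T.
\end{equation}

\begin{lemma}\label{lem:restr}
Let $p\in\pi$, let $N\unlhd G$, and let $R\le N\le T^*\le T$ with $T^*,T\in\cT$. Assume that either
\begin{enumerate}
\item[(a)] every prime divisor of $|T:T^*|$ is greater than $p$, or
\item[(b)] $p$ does not divide the order of $T/N$.
\end{enumerate}
Let $\cW$ and $\cW^*$ be the sets of supplements to $N$ of $p$-power index in $T$ and in $T^*$, respectively. Then
\[
\Delta:=\sum_{U\in\cW^*}|T^*:U|^{-s}-\sum_{W\in\cW}|T:W|^{-s}\succeq0.
\]
Moreover, if $U\in\cW^*$ and $|T^*:U|<v(\Delta)$, then there is $W\in\cW$ with $|T:W|=|T^*:U|$ and $W\cap R=U\cap R$.
\end{lemma}

\begin{proof}
A maximal chain from $T^*$ to $T$ has prime indices, and $\Delta$ is additive along the chain. So we may assume that $|T:T^*|=r$ is a prime. Note that $r\neq p$.

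The map $W\mapsto W\cap T^*$ sends $\cW$ to $\cW^*$. It preserves the index and the intersection with $N$. We call $W$ an \emph{extension} of $W\cap T^*$. We shall repeatedly use the following remark:
\begin{equation}\label{eq:unique}
\text{if $W$ is the only extension of $U$, then $N_{T^*}(U)$ normalises $W$.}
\end{equation}
If every member of $\cW^*$ has exactly one extension, there is nothing to prove. Otherwise let $p^c$ be the least index at which this fails. If no member of index $p^c$ has two extensions, then the first nonzero coefficient of $\Delta$ is positive and occurs at $p^c$, and we are done. So let $U\in\cW^*$ have index $p^c$ and at least two extensions, one of which is $W$.

\smallskip
\emph{Step 1: $U$ has exactly $p$ extensions, $T^*\unlhd T$, and $r$ divides $p-1$.}

Every extension of $U$ normalises $L=U\cap N$, so $N_T(L)=WN_N(L)$ is larger than $W$. Hence $N_N(L)/L$ is a nontrivial $p$-group. Let $V=X/L$ be a minimal $W$-invariant subgroup of its centre. It is an irreducible $\F_pW$-module, and $X\unlhd N_T(L)$. The subgroup $Y^*=UX$ has index less than $p^c$, so $Y=WX$ is its only extension. It follows that every extension of $U$ lies in $Y$, and yields a complement to $V$ in $Y/L$ containing $U/L$.

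Since $|W:U|=r$, restriction from $H^1(W/L,V)$ to $H^1(U/L,V)$ is injective. The extensions of $U$ are therefore the conjugates of $W$ under $C_V(U)$. In particular $C_V(U)\neq0$, and $W$ acts nontrivially on $V$.

Thus $V$ is a quotient of the permutation module on the cosets of $U$ in $W$. The permutation group is soluble of prime degree, so it has a regular normal subgroup $C_r$. For $C_r$ the permutation module is semisimple and multiplicity-free. Each $W$-submodule therefore has a unique $C_r$-complement, which must be $W$-invariant. So $V$ is also a submodule, and a coordinate function gives a nonzero $U$-invariant linear form on $V$. Let $X_1/L$ be its kernel. Then $UX_1\unlhd Y^*$.

Suppose that $X_1\neq L$. Then $UX_1$ has a unique extension $Y_1$, which is normalised by $X$ by \eqref{eq:unique}. Now $Y_1X$ is an extension of $Y^*$, so $Y_1X=Y$. But then $X_1=Y_1\cap N$ is normal in $Y$, contrary to the irreducibility of $V$. Hence $|V|=p$ and $U$ centralises $V$. As $U$ is maximal in $W$, we get $U=C_W(V)$. So $U\unlhd W$ and $r\mid p-1$, and $T^*=UN$ is normal in $T=WN$.

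\smallskip
This completes the proof in case (a). From now on (b) holds and $p$ is odd. The sets $\cW$ and $\cW^*$ consist of all subgroups of $p$-power index.

\smallskip
\emph{Step 2: the case where $T/K\cong\Z_p$ for some $K\ge R$.}

Put $K^*=K\cap T^*$, so that $|K:K^*|=r$ and $T^*/K^*\cong T/K$. If $H$ has $p$-power index in $K$, then $HK^*=K$. So $H\mapsto H\cap K^*$ preserves indices and induces a $T^*$-equivariant map from $K$-classes to $K^*$-classes. This map is injective. Indeed, if $H_1\cap K^*=H_2\cap K^*=H^*$, then $H_1/H^*$ and $H_2/H^*$ are Sylow $r$-subgroups of $N_K(H^*)/H^*$.

By Lemma \ref{lem:torus}, all coefficients of $\Delta$ are nonnegative. If the coefficient at $|T^*:U_1|$ vanishes, where $U_1\in\cW^*$, then the class of $U_1\cap K^*$ lies in the image of our map. The proof of Lemma \ref{lem:torus} then gives $W_1\in\cW$ of the same index with $W_1\cap K^*=U_1\cap K^*$. Since $R\le K^*$, the lemma holds in this case.

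\smallskip
\emph{Step 3: the case where $T/R$ does not map onto $\Z_p$.}

For odd $p$, an open normal subgroup isomorphic to $\Z_p$ in a pro-$p$ group is central, and the transfer then yields a quotient $\Z_p$. So the maximal pro-$p$ quotient of $T/R$, which is infinite, is not virtually procyclic. Hence $|\Hom(Y,\F_p)|\ge p^2$.

We first show that $N_{T^*}(U)=Y^*$. The group $X$ permutes the extensions of $U$ transitively, so $N_N(U)=XJ$ with $J=N_N(W)$. Suppose that $J\neq L$. Then $WJ$ is the only extension of $UJ$. As $X$ normalises $U$ and $J$, it normalises $WJ$. So $X=[X,W]L\le WJ\cap N=J$, which is absurd. Thus $N_{T^*}(U)=UN_N(U)=Y^*$.

Fix $\psi\in\Hom(Y^*,\F_p)$ with kernel $U$. It is an eigenvector for $Y$ with a nontrivial character. For $0\ne\phi\in\Hom(Y,\F_p)$, let $U_\phi$ be the kernel of $\psi+\phi$ on $Y^*$. Then $U_\phi$ has index $p^c$ in $T^*$ and is not normal in $Y$. Its core in $Y$ is $C=U\cap\ker\phi$, and $U/C$ is the group of fixed points of $Y$ on $Y^*/C$. So $U$ is determined by $U_\phi$ and $Y$.

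By \eqref{eq:unique}, an element of $T^*$ normalising both $U_\phi$ and $Y^*$ normalises $Y$, hence $U$, and so lies in $Y^*$. Since $N_{T^*}(U_\phi)/U_\phi$ is a $p$-group, this forces $N_{T^*}(U_\phi)=Y^*$. Therefore $U_\phi$ determines $Y^*$, $Y$, $U$ and $\phi$ in turn. Furthermore, $U_\phi$ has no extension. An extension would normalise $U_\phi$, hence $Y^*$, and its product with $Y^*$ would be $Y$; but $Y$ does not normalise $U_\phi$.

Suppose that exactly $m$ subgroups of index $p^c$ have more than one extension. Each has $p$ extensions, and we have found $m(p^2-1)$ subgroups of index $p^c$ with none. So $v(\Delta)=p^c$, and the coefficient there is at least $m(p^2-1)-m(p-1)>0$.
\end{proof}

We now compare \eqref{eq:zeta} with the product of its Euler factors. Put
\[
D=\sum_{T\in\cT}|G:T|^{-s}\prod_{p\in\pi}Z_T^{(p)}-\prod_{p\in\pi}\zeta_G^{(p)}.
\]
The group $G/R$ has a Sylow tower. We write $G_{\ge p}/R$ and $G_{>p}/R$ for its normal Hall subgroups for the primes $\ge p$ and $>p$.

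\begin{prop}\label{prop:D}
We have $D\succeq0$. If $|G:U|<v(D)$ and $\delta(U)$ is a power of $p\in\pi$, then $|G:N_G(U\cap R)|$ is a power of $p$.
\end{prop}

\begin{proof}
In the products below $q$ runs over $\pi$, and the sums are over open subgroups. For a prime $p$ let
\[
\Sigma_p=\sum_{H\ge G_{\ge p}}|G:H|^{-s}\prod_{q<p}Z_H^{(q)}\prod_{q\ge p}\zeta_G^{(q)}.
\]
Then $\Sigma_2=\prod_q\zeta_G^{(q)}$, and $\Sigma_p-\Sigma_2$ tends coefficientwise to $D$. Let $p^+$ be the prime following $p$. If $p\notin\pi$, then $\Sigma_{p^+}=\Sigma_p$. If $p\in\pi$ and $H\ge G_{\ge p}$, then
\[
\zeta_H^{(p)}=\sum_{H_1}|H:H_1|^{-s}Z_{H_1}^{(p)},
\]
the sum being over the $H_1\ge G_{>p}$ with $H_1G_{\ge p}=H$. Hence $\Sigma_{p^+}-\Sigma_p$ is the product of $\prod_{q>p}\zeta_G^{(q)}$ and
\begin{multline}\label{eq:tele}
\sum_{H_1\ge G_{>p}}|G:H_1|^{-s}Z_{H_1}^{(p)}\Big(\prod_{q<p}Z_{H_1}^{(q)}-\prod_{q<p}Z_{H_1G_{\ge p}}^{(q)}\Big)\\
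+\sum_{H\ge G_{\ge p}}|G:H|^{-s}\big(\zeta_H^{(p)}-\zeta_G^{(p)}\big)\prod_{q<p}Z_H^{(q)}.
\end{multline}
Expand the differences of products one factor at a time. Then $D$ becomes a sum of terms $|G:T^*|^{-s}\Delta F$, where $F$ has constant term $1$ and $\Delta$ is as in Lemma \ref{lem:restr}. The first sum gives case (a), for the prime $q$, with $N=R$ and $(T^*,T)=(H_1,H_1G_{\ge p})$. The second gives case (b), with $N=G_{\ge p}$ and $(T^*,T)=(H,G)$. Therefore $D\succeq0$, and $v(D)\le|G:T^*|\,v(\Delta)$ for each of these terms.

Let $U$ be as in the statement. We have $UG_{>r}=UR$ for all large primes $r$. Apply the last assertion of Lemma \ref{lem:restr} to the pairs $(UG_{>r},UG_{\ge r})$, for the primes $r>p$ in decreasing order, and then to $(UG_{\ge p},G)$. At each stage the current subgroup has index at most $|G:U|<v(D)$ in $G$, so the assertion applies. We end with a subgroup $W$ of $p$-power index in $G$ such that $W\cap R=U\cap R$. It normalises $U\cap R$.
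\end{proof}

\section{The prosupersoluble residual}\label{sec:res}

We keep the notation of Section \ref{sec:pp}. Our aim is to show that $R=1$ under the hypotheses of Theorem \ref{th:main}, and for the multiplicative groups of Theorem \ref{th:euler}.

An open subgroup is \emph{pure} if its depth is $1$ or a power of a prime in $\pi$, and \emph{impure} otherwise. An impure subgroup $U$ is \emph{regular} if $U=M\cap T$ with $M$ maximal in $G$ and $T\in\cT$. In that case
\[
MR=G,\quad T=UR,\quad M\cap R=U\cap R,\quad |G:U|=|G:M|\,|G:T|.
\]
The other impure subgroups are \emph{exceptional}. With the convention $\min\emptyset=\infty$, we define:
\begin{itemize}
\item $n_1$, the least index of an exceptional subgroup;
\item $n_2$, the least order of a quotient of $G$ isomorphic to a transitive subgroup of $\AGL_1(p)$ for some prime $p\notin\pi$;
\item $n_0=\min(n_1,n_2,v(D))$.
\end{itemize}
We shall reach a contradiction by examining the coefficients at $n_0$. We first need upper bounds for $n_0$.

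\begin{lemma}\label{lem:max}
Let $M$ be a maximal subgroup of $G$ with $MR=G$. Then either $M=N_G(M\cap R)$, or $M\cap R\unlhd G$ and $R/(M\cap R)$ is an abelian chief factor of $G$.
\end{lemma}

\begin{proof}
We may assume that $M\cap R\unlhd G$. Then $A=R/(M\cap R)$ has no proper nontrivial $M$-invariant subgroup, and $M$ induces a soluble group of automorphisms on $A$. If this group is trivial, then $A$ has prime order. Otherwise it has a nontrivial normal $q$-subgroup $Q$ for some prime $q$, and $C_A(Q)=1$. So $q\nmid|A|$, and for each prime $A$ has a unique $Q$-invariant Sylow subgroup. These are $M$-invariant. Thus $A$ has prime power order, and so is elementary abelian.
\end{proof}

\begin{lemma}\label{lem:line}
Let $U$ be an open subgroup such that $L=U\cap R$ is normal of prime index $p$ in $R$. Then $n_0\le|G:U|$ or $n_0<p^2$.
\end{lemma}

\begin{proof}
Suppose that $|G:U|<n_0$. If $p\notin\pi$, then $U$ is regular. So $L=M\cap R$ with $MR=G$, whence $L\unlhd G$ and $G/\core_G(M)\le\AGL_1(p)$. Thus $n_2<p^2$.

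Suppose that $p\in\pi$. By Proposition \ref{prop:D}, $K=N_G(L)$ has $p$-power index. Let $\psi\in\Hom(R,\F_p)$ have kernel $L$. The group $K/R$ acts on $\langle\psi\rangle$ by a character $\chi$ with values in $\F_p^\times$. This character is trivial on $K\cap G_{\ge p}$, and $KG_{\ge p}=G$, so it extends to $G$.

Let $V$ be the $G$-module generated by $\psi$. Then $V\otimes\chi^{-1}$ is a module for $G/\core_G(K)$. This supersoluble group has no nontrivial normal $p'$-subgroup, so it is an extension of a $p$-group by an abelian group of exponent dividing $p-1$. Hence $V$ contains a $G$-invariant line. The kernel $L_0$ of this line is normal in $G$ and has index $p$ in $R$. Then $G/L_0$ is a prosupersoluble pro-$\pi$ group, contrary to the definition of $R$.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $M$ be a maximal subgroup with $MR=G$, and suppose that $G/\core_G(M)$ has an abelian socle, of order $p^k$. If $k=1$, then $p\notin\pi$. If $k\ge2$, then $n_0<2p^k$.
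\end{lemma}

\begin{proof}
If $k=1$ and $p\in\pi$, then $G/\core_G(M)$ is a supersoluble $\pi$-group and $R\le M$, which is false.

Let $k\ge2$. Put $A_0=R\cap\core_G(M)$, and let $A/A_0\le R/A_0$ correspond to the socle. The number of hyperplanes of $A/A_0$ is prime to $p$. So some hyperplane $A_1/A_0$ has a $G$-orbit of length $t$ prime to $p$, and $t>1$ by irreducibility. The subgroup $U=N_M(A_1)A_1$ satisfies $U\cap A=A_1$ and
\[
|G:U|=tp\le p(p^k-1)/(p-1)<2p^k.
\]
Suppose that $|G:U|<n_0$. Note that $p\mid\delta(U)$, and that $N_G(U\cap R)$ lies in $N_G(A_1)$, which has index $t$. So $U$ is impure by Proposition \ref{prop:D}, and hence regular. Thus $A_1=M_1\cap A$ for some maximal subgroup $M_1$. But then $A_1$ is normal in $M_1A=G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:square}
If $W$ is an open subgroup not containing $R$, then $n_0<|G:W|\,\delta(W)$.
\end{lemma}

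\begin{proof}
We may choose $W$ so that $|G:W|\,\delta(W)$ is minimal. Put $T=WR$ and $w=\delta(W)=|T:W|$. We must show that $n_0<|G:T|w^2$. If an open subgroup $U\le T$ does not contain $R$, then $|T:U|^2\ge|T:U|\,\delta(U)\ge w^2$. So every subgroup of index less than $w$ in $T$ contains $R$. In particular $W$ is maximal in $T$. Use bars for images in the primitive group $T/\core_T(W)$, and let $A\le\bar R$ be a minimal normal subgroup of $\bar T$.

Suppose that $A$ is abelian, of order $w=p^k$. The centraliser in $T$ of each element of $A$ has index less than $w$, so $\bar R\le C_{\bar T}(A)=A$. Hence $R/(W\cap R)\cong A$. Let $L/(W\cap R)$ be a hyperplane and put $U=N_W(L)L$. Then $U\cap R=L$ and
\[
|T:U|\le p(w-1)/(p-1)<w^2.
\]
Since also $p^2\le w^2$, Lemma \ref{lem:line} gives the result.

Suppose that $A$ is nonabelian. By the Feit--Thompson theorem it is generated by involutions, so there is $g\in R$ whose image is an involution in $A\setminus\bar W$. Put $U=W\cap W^g$. Then $|T:U|\le w(w-1)$, and $g$ normalises $U$ but does not lie in $U$. By Lemma \ref{lem:gur}, $|A:A\cap\bar U|$ is not a prime power. It divides $\delta(U)$, so $U$ is impure.

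If $U$ were regular, then $U\cap R=M\cap R$ for a maximal subgroup $M$, and $g\in N_G(M\cap R)\setminus M$. By Lemma \ref{lem:max}, $U\cap R$ would be normal in $G$ with $R/(U\cap R)$ abelian. It would lie in $\core_T(W)$, making $\bar R$ abelian. So $U$ is exceptional, and $n_0\le|G:U|<|G:T|w^2$.
\end{proof}

\begin{lemma}\label{lem:mu}
Let $U$ be an impure non-maximal subgroup with $UR=G$ and $|G:U|\le n_0$. Then $\mu(U,G)\ge0$.
\end{lemma}

\begin{proof}
It suffices to show that every $K$ with $U<K<G$ and $\mu(K,G)\neq0$ is maximal, for then $\mu(U,G)+1$ is the number of maximal subgroups containing $U$. If $K$ is impure, then it is regular, and so it is maximal because $KR=G$.

Suppose that $K$ is pure and not maximal. Then it lies in two distinct maximal subgroups $M_1$ and $M_2$, and $|G:M_1\cap M_2|$ is a power of some $p\in\pi$ and is less than $n_0$. By Lemma \ref{lem:square} we have $n_0<|G:M_1||G:M_2|$, so $M_1M_2\ne G$. Hence $M_1$ and $M_2$ have the same core. We use bars for images modulo this core.

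Since $2|G:M_1|<n_0$, Lemma \ref{lem:affine} shows that $\bar G$ has a nonabelian minimal normal subgroup $A$. Each $\bar M_i$ permutes the simple factors of $A$ transitively, and so contains none of them. Lemma \ref{lem:gur}, applied to $\bar M_1\cap\bar M_2\cap A$ and to both $\bar M_i\cap A$, shows that these three groups coincide. This common subgroup is nontrivial and proper in $A$. So $\bar M_1$ and $\bar M_2$ are both equal to its normaliser, a contradiction.
\end{proof}

\begin{prop}\label{prop:R}
Suppose that $G$ is $\zeta$-reversible, or that $G$ is a pro-$\pi$ group and $\beta_n(G)$ is multiplicative. Then $R=1$.
\end{prop}

\begin{proof}
Suppose that $R\neq1$. Then $n_0$ is finite, by Lemma \ref{lem:square}. Let $\varepsilon$ and $\rho$ be the numbers of exceptional and of regular subgroups of index $n_0$, and let $d_0\ge0$ be the coefficient of $D$ at $n_0$. By the definition of $n_0$,
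\begin{equation}\label{eq:pos}
\varepsilon+d_0>0\quad\text{unless } n_0=n_2.
\end{equation}

\emph{Step 1: the coefficient at $n_0$.}
We have $\zeta_G=E\prod_{p\in\pi}\zeta_G^{(p)}$, where $E=1$ in the multiplicative case and
\[
E=P_{G,R}^{-1}\prod_{p\in\pi}P_{G,R}^{(p)}
\]
in the $\zeta$-reversible case. The latter follows from \eqref{eq:fact}, since $P_{G/R}=\prod_{p\in\pi}P_{G/R}^{(p)}$. By \eqref{eq:zeta},
\begin{equation}\label{eq:zero}
\sum_{T\in\cT}|G:T|^{-s}\Big(Z_T-E\prod_{p\in\pi}Z_T^{(p)}\Big)+ED=0.
\end{equation}
The coefficient of $ED$ at $n_0$ is $d_0$.

Put $w_T=v(Z_T-1)$. Intersecting supplements with $T$ shows that $w_T\le w_G$. So each of $Z_T^{(p)}$, $P_{G,R}$ and $P_{G,R}^{(p)}$ differs from $1$ only at integers $n\ge w_T$. By Lemma \ref{lem:square}, $|G:T|w_T^2>n_0$. Hence products of two non-constant terms of these series do not affect the coefficient of \eqref{eq:zero} at $n_0$.

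In the multiplicative case we may therefore replace the bracket in \eqref{eq:zero} by the sum of $\delta(U)^{-s}$ over the impure $U$ with $UR=T$. We obtain $\varepsilon+\rho+d_0=0$. As $n_2=\infty$ for a pro-$\pi$ group, this contradicts \eqref{eq:pos}.

From now on $G$ is $\zeta$-reversible. Here the bracket may be replaced by
\[
\sum_{\substack{U\text{ impure}\\ UR=T}}\delta(U)^{-s}+\sum_{\substack{K\text{ impure}\\ KR=G}}\mu(K,G)|G:K|^{-s}.
\]
Let $\sigma$ be the number of pairs $(M,T)$, with $M$ an impure maximal subgroup and $T\in\cT$, such that $|G:M||G:T|=n_0$. Maximal subgroups have M\"obius value $-1$, so Lemma \ref{lem:mu} gives
\begin{equation}\label{eq:key}
\varepsilon+d_0\le\sigma-\rho.
\end{equation}

\emph{Step 2: $n_0=n_2$.}
The map $(M,T)\mapsto M\cap T$ sends these pairs onto the regular subgroups of index $n_0$. The image determines $T$ and $M\cap R$. Suppose that $(M,T)$ and $(M_1,T)$ have the same image and $M\ne M_1$. Then $T\neq G$. By Lemma \ref{lem:max}, $V=R/(M\cap R)$ is an abelian chief factor of $G$. As $2|V|\le n_0$, Lemma \ref{lem:affine} shows that $|V|$ is a prime not in $\pi$.

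By the Schur--Zassenhaus theorem, $M_1$ is the conjugate of $M$ by a generator of $V$. So $M\cap T$ centralises $V$, and hence so does $T$. Now
\[
n_0=|V|\,|G:T|\ge|V|\,|G:C_G(V)|\ge n_2\ge n_0.
\]
Thus $T=C_G(V)$ and $n_0=n_2$. Also $|V|$ is the largest prime divisor of $n_0$, and exactly $|V|$ pairs have the given image.

If, on the other hand, the map is injective, then $\sigma=\rho$, and $n_0=n_2$ follows from \eqref{eq:pos} and \eqref{eq:key}. So in all cases
\[
n_0=n_2=pe,\quad\text{where } p\notin\pi,\quad e\mid p-1,\quad e>1.
\]
In particular $p\ge3$.

Consider the $G/R$-module $\Hom(R,\F_p)$. By the definition of $n_2$, the character afforded by a $G$-invariant line has order at least $e$. Let $\cL$ be the set of invariant lines whose character has order exactly $e$. It is finite and nonempty, and by \eqref{eq:key} and the description of the fibres above,
\begin{equation}\label{eq:upper}
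\varepsilon\le(p-1)|\cL|.
\end{equation}

Now let $\ell$ be a line that is not $G$-invariant, with kernel $L$ and stabiliser $T_\ell\in\cT$. Then $R/L$ has a complement $U/L$ in $T_\ell/L$, and it has $p$ complements if $T_\ell$ acts nontrivially on $\ell$. Each such $U$ has index $p|G:T_\ell|$. It is exceptional, since otherwise $L$ would be normal in $G$. Therefore
\begin{equation}\label{eq:orbit}
\text{a line whose stabiliser has index less than $e$ is $G$-invariant.}
\end{equation}

\emph{Step 3: the subgroups of index $e$ that map onto $C_p$ are exactly the kernels of the characters of the lines in $\cL$.}
Each such kernel maps onto $C_p$, by the Schur--Zassenhaus theorem. Conversely, let $K$ have index $e$ and map onto $C_p$. Since $e^2<n_0$, Lemma \ref{lem:square} shows that $R\le K$. As $K/R$ is a pro-$\pi$ group, restriction to $R$ gives a nonzero $\psi\in\Hom(R,\F_p)$ fixed by $K$.

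Choose $K_1>K$ such that $q=|K_1:K|$ is prime, and let $C$ be the core of $K$ in $K_1$. Then $K_1/C\le\AGL_1(q)$. Let $K_2/C$ be its normal subgroup of order $q$. We have
\[
|G:K_2|\le(q-1)e/q<e.
\]
Since $C$ fixes $\psi$ and $q\mid p-1$, the vector $\psi$ is a sum of eigenvectors for $K_2$. By \eqref{eq:orbit} these are eigenvectors for $G$. So $\psi$ is a sum of $G$-eigenvectors with distinct characters, and $K$ fixes each summand. If $\chi$ is one of these characters, then $K\le\ker\chi$ and $\chi$ has order at least $e$. Hence $K=\ker\chi$ and $\chi$ has order $e$.

\emph{Step 4: conclusion.}
By Step 3 and Lemma \ref{lem:cong}(2), the characters of the lines in $\cL$ have at least $p$ different kernels. So each line of $\cL$ belongs to an unordered pair of lines $\langle\psi_1\rangle,\langle\psi_2\rangle$ in $\cL$ whose characters $\chi_1,\chi_2$ have different kernels. There are at least $|\cL|/2$ such pairs.

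For such a pair and $a\in\F_p^\times$, the stabiliser of $\langle\psi_1+a\psi_2\rangle$ is the proper subgroup $\ker(\chi_1\chi_2^{-1})$. Its index divides $e$, and so equals $e$ by \eqref{eq:orbit}. It acts nontrivially on the line, because $\ker\chi_1\cap\ker\chi_2$ has index greater than $e$. So each pair yields $p(p-1)$ exceptional subgroups of index $n_0$. Different pairs yield different lines, since the decomposition into eigenvectors is unique. Thus
\[
\varepsilon\ge p(p-1)|\cL|/2>(p-1)|\cL|,
\]
contrary to \eqref{eq:upper}.
\end{proof}

\section{Prosupersoluble groups}

Let $G$ be a finitely generated prosupersoluble group. For a prime $p$, let $S\rtimes Q$ and $K=[S,Q]$ be as in the introduction. The group $Q/C_Q(S)$ is abelian of exponent dividing $p-1$, hence finite. So $S\times C_Q(S)$ is open in $SQ$, and $S$ is finitely generated. The maximal pro-$p$ quotient of $G$ is $S/K$, and we have $\zeta_G^{(p)}=\zeta_{SQ}^{(p)}$ and $P_G^{(p)}=P_{SQ}^{(p)}$.

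\begin{prop}\label{prop:bal}
Suppose that $G$ has an infinite pro-$p$ quotient for each prime $p$ dividing its order. Then $\beta_n(G)$ is multiplicative if and only if $G$ is balanced. In that case, for every $p$,
\[
\zeta_G^{(p)}=\zeta_S,\qquad P_G^{(p)}=P_S,\qquad d(S)\le d(G).
\]
\end{prop}

\begin{proof}
In the notation of Section \ref{sec:pp} we have $R=1$, $Z_T=1$ and $D=\zeta_G-\prod_p\zeta_G^{(p)}$. By \eqref{eq:tele}, $D=0$ if and only if $\zeta_H^{(p)}=\zeta_G^{(p)}$ for all $p$ and all open $H\ge G_{\ge p}$. Let $H_0$ be the intersection of $H$ with the preimage of $S\times C_Q(S)$. Lemma \ref{lem:restr} gives
\[
\zeta_S=\zeta_{H_0}^{(p)}\succeq\zeta_H^{(p)}\succeq\zeta_G^{(p)}.
\]
So $\beta_n(G)$ is multiplicative if and only if, for every $p$,
\begin{equation}\label{eq:local}
\zeta_{SQ}^{(p)}=\zeta_S.
\end{equation}
This holds when $K=1$, so assume that $K\neq1$.

The $Q$-module $S/\Phi(S)$ is a sum of one-dimensional modules. Let $l\ge1$ be the multiplicity of the trivial one, and let $k_1,\dots,k_m$ be the multiplicities of the others that occur, so that $m\ge1$. Writing $[k]=(p^k-1)/(p-1)$, we have
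\[
\beta_p(SQ)=[l]+p\sum_i[k_i],\qquad\beta_p(S)=[l]+p^l\Big[\sum_ik_i\Big].
\]
Hence \eqref{eq:local} forces $l=m=1$. Then $S/K$ is infinite and procyclic, so $S/K\cong\Z_p$.

Now assume that $S/K\cong\Z_p$, and apply Lemma \ref{lem:torus} to $KQ\unlhd SQ$ and to $K\unlhd S$. By the Schur--Zassenhaus theorem, intersection with $K$ identifies the classes of subgroups of $p$-power index in $KQ$ with those classes of open subgroups of $K$ that have a $Q$-invariant member. This identification preserves indices and commutes with the action of $S$. Every open subgroup of $K$ has open normaliser in $S$, so every class contributes to $\zeta_S$. Thus \eqref{eq:local} holds if and only if every class has a $Q$-invariant member. This proves the first assertion.

Finally, let $G$ be balanced, so that for each $p$ either $K=1$ or $l=m=1$. Take a chief series of $SQ/\Phi(S)$ through $S/\Phi(S)$, with the central $p$-factors above the others. In both cases the $p$-factors have $1,p,\dots,p^{d(S)-1}$ complements, so $P_G^{(p)}=P_S$. For the finite group $\bar G=SQ/\Phi(S)C_Q(S)$ it follows that $P_{\bar G}(t)=0$ for all integers $0\le t<d(S)$. Hence $d(S)\le d(\bar G)\le d(G)$.
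\end{proof}

We can now prove the results on profinite groups stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th:euler}]
Combine Propositions \ref{prop:R} and \ref{prop:bal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Assume (1). By Lemma \ref{lem:cong} and Proposition \ref{prop:R}, $G$ is prosupersoluble and satisfies the hypothesis of Proposition \ref{prop:bal}. The series $\zeta_G=P_G^{-1}$ has an Euler product, so $G$ is balanced. Moreover $\zeta_SP_S=(\zeta_GP_G)^{(p)}=1$ for each Sylow subgroup $S$. So (3) holds.

Assume (3). If $S\neq1$, then $S/K$ is infinite; for $K=1$ this is Lemma \ref{lem:cong}(1). By Proposition \ref{prop:bal} and \eqref{eq:prop}, we have $\zeta_G=\zeta_A$ with $A=\prod_p\Z_p^{d_p}$, where $d_p=d(S)\le d(G)$. So (2) holds.

Assume (2), and write $A=\prod_p\Z_p^{d_p}$. If $p$ divides the order of $G$, then $d_p\ge1$, so $\beta_{p^i}(G)\equiv1\pmod p$ for all $i$. Hence $G$ has a normal subgroup of index $p^i$ for all $i$. By Theorem \ref{th:euler}, $G$ is a balanced prosupersoluble group. Proposition \ref{prop:bal} gives $\zeta_S=\zeta_{\Z_p^{d_p}}$, and the coefficient at $p$ shows that $d(S)=d_p$. Therefore $P_G=\prod_pP_S=\zeta_A^{-1}=\zeta_G^{-1}$.
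\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:structure}, a $\zeta$-reversible group is prosupersoluble and has polynomial subgroup growth. A prosoluble group of polynomial subgroup growth has finite rank, by a theorem of Mann (see \cite[Chapter 10]{LS}).
\end{proof}

\section{Residually finite groups}

For the completion of an abstract group, the large primes give enough information to identify every Sylow subgroup. We need two lemmas on pro-$p$ groups. The first is the counterpart of the result of \cite{revers} on powerful groups, in which the opposite inequality holds.

\begin{lemma}\label{lem:const}
Let $S$ be a finitely generated pro-$p$ group with $d(H)\ge d(S)$ for every open subgroup $H$. Then $S$ is $\zeta$-reversible if and only if $d(H)=d(S)$ for every open subgroup $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, $\zeta_SP_S-1=\sum_H|S:H|^{-s}(P_S-P_H)$. By \eqref{eq:prop}, each summand is $\succeq0$, and it vanishes exactly when $d(H)=d(S)$.
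\end{proof}

When these conditions hold, $S$ has finite rank, and taking $H$ uniform shows that $d(S)=\dim S$.

\begin{lemma}\label{lem:tf}
Let $S$ be a $\zeta$-reversible pro-$p$ group with normal subgroups $A\le F$ such that $A\cong\Z_p^k$, $F/A$ is finite and $S/F\cong\Z_p$. If $S$ acts on $A$ by scalars, then $S$ is torsion-free.
\end{lemma}

\begin{proof}
We first show that $d(S)\ge k+1$, without using $\zeta$-reversibility. The group $C_F(A)$ is central-by-finite. After factoring out its finite torsion subgroup and enlarging $A$, we may suppose that $A=C_F(A)$. Then either $F=A$, or $p=2$ and $F=A\rtimes\{\pm1\}$. So $F/A^p$ is elementary abelian. We have $S=F\rtimes\overline{\langle t\rangle}$ for some $t$, and $t$ centralises $A/A^p$. Hence the coinvariants of $t$ on $F/A^p$ have dimension at least $k$, as required. The same argument gives $d(H)\ge k+1$ for every open subgroup $H$.

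Next we bound $\zeta_S$. The group $S/A$ has boundedly many subgroups of each index. The number of open subgroups $H$ with given $\bar H=HA/A$ and $M=A/(H\cap A)$ is at most $|Z^1(\bar H,M)|$. Write $\bar H=F_0\rtimes\Z_p$ with $F_0\le F/A$. Inflation and restriction give
\[
|H^1(\bar H,M)|\le|M^{\bar H}|\,|H^1(F_0,M)|,
\]
and the last factor is bounded. So $|Z^1(\bar H,M)|=O(|M|)$. Thus $\zeta_S(s)$ is dominated by a constant multiple of $\zeta_{\Z_p}(s)\zeta_{\Z_p^k}(s-1)$, and it converges for $s>k$. But $\zeta_S=P_S^{-1}$ diverges at $s=d(S)-1$. Hence $d(S)=k+1$, and by Lemma \ref{lem:const} we have $d(H)=k+1$ for all open $H$.

Suppose that $x\in S$ has order $p$. Choose $t\in S\setminus F$ centralising $x$ modulo $A$. If $x$ centralises $A$, then $x^t=x$, since $A$ is torsion-free. Otherwise $x$ inverts $A$, and $xA$ is a union of finitely many $A$-classes. After replacing $t$ by a power and multiplying it by an element of $A$, we again have $x^t=x$. The open subgroup $A\rtimes(\langle x\rangle\times\overline{\langle t\rangle})$ then maps onto $C_p^{k+2}$, a contradiction.
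\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abstract}]
Let $\Gamma=\Z[\lambda,\lambda^{-1}]^k\rtimes_\lambda\Z$, where $\lambda=u/w$ in lowest terms. Then
\[
\widehat\Gamma=\Big(\prod_{p\nmid uw}\Z_p^k\Big)\rtimes\widehat\Z,
\]
with scalar action on each factor. This group is prosupersoluble and balanced, and its Sylow subgroups are $\zeta$-reversible by Lemma \ref{lem:const}. So it is $\zeta$-reversible, and
\begin{equation}\label{eq:list}
\zeta_{\widehat\Gamma}(s)=\zeta(s)\prod_{p\nmid uw}\prod_{i=1}^k(1-p^{i-s})^{-1}.
\end{equation}

Conversely, suppose that $G=\widehat\Gamma$ is $\zeta$-reversible. Then $\Gamma$ has polynomial subgroup growth, so it is virtually soluble of finite rank \cite{LMS}. As its finite quotients are supersoluble, it is soluble. A finitely generated residually finite soluble group of finite rank is minimax, and has normal subgroups $F_0\le\Gamma_0$ such that $F_0$ is torsion-free nilpotent, $\Gamma_0/F_0$ is free abelian and $\Gamma/\Gamma_0$ is finite (see \cite[Chapters 5 and 10]{LR}).

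By Proposition \ref{prop:R}, $G$ has an infinite pro-$p$ quotient for every prime $p$ dividing its order. So $\Gamma$ is infinite, and a subgroup of finite index maps onto $\Z$. Hence every prime divides the order of $G$, and $\Gamma/\Gamma'$ has torsion-free rank $b\ge1$.

By supersolubility, $\Gamma'$ acts unipotently on $F_0/F_0'F_0^p$ for every $p$, and hence on $(F_0/F_0')\otimes\Q$. Therefore $F=\Gamma'\cap\Gamma_0$ is torsion-free nilpotent, and $\Gamma/F$ is finite-by-$\Z^b$. Let $h$ be the Hirsch length of $F$, and put $V=(F/F')\otimes\Q$. The groups $\Gamma/F^n$ are polycyclic, so the closure of $F$ in $G$ is the product of the pro-$p$ completions $\widehat F_p$. For all large $p$ the following hold:
\begin{itemize}
\item a Sylow $p$-subgroup $S$ of $G$ is an extension of $\widehat F_p$ by $\Z_p^b$, and $\dim S=h+b$;
\item the Frattini quotient of $\widehat F_p$ is a reduction of $V$ modulo $p$;
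\item the maximal pro-$p$ quotient of $G$ has abelianisation $\Z_p^b$.
\end{itemize}

Suppose that $b\ge2$. Since $G$ is balanced, $S$ is its maximal pro-$p$ quotient. So $d(S)=b$, and every open subgroup of $S$ maps onto $\Z_p^b$. By Lemma \ref{lem:const}, $\dim S=b$. Thus $F=1$ and $\Gamma$ is finite-by-$\Z^b$.

Suppose that $b=1$ and $F\ne1$. Then $K=[S,Q]=\widehat F_p$ for large $p$. Every open normal subgroup of $K$ is $Q$-invariant, so $Q$ acts on $K/\Phi(K)$ by scalars. Thus each element of $\Gamma$ has a single eigenvalue on $K/\Phi(K)$. As this holds for all large $p$, it has a single eigenvalue on $V$, which is rational. In particular the torsion subgroup of $\Gamma/F$ acts on $V$ by $\pm1$.

Let $t\in\Gamma$ generate $\Gamma/F$ modulo torsion, let $\lambda$ be its eigenvalue, and put $k=\dim V/(t-\lambda)V$. For large $p$, the $p$-part of $t$ generates $S$ modulo $K$ and acts on $K/\Phi(K)$ as $\lambda^{-1}t$. So $d(S)=k+1$. Also $S$ maps onto a group $\Z_p^k\rtimes\Z_p$ with scalar action, whose open subgroups all need $k+1$ generators. By Lemma \ref{lem:const}, $h+1=\dim S=k+1$. Hence $F$ is abelian and $\Gamma$ acts on it by scalars.

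In every case, then, $\Gamma$ acts by rational scalars on a torsion-free abelian normal subgroup $A$ such that $\Gamma/A$ is finite-by-$\Z$. We take $A=F$ if $b=1$, and a central subgroup $A\cong\Z^{b-1}$ if $b\ge2$. Lemma \ref{lem:tf} now applies to the Sylow subgroups of $G$ for \emph{all} primes, so $\Gamma$ is torsion-free.

Write $\Gamma=N\rtimes\langle t\rangle$ with $N/A$ finite. Each nontrivial element of $N$ has a nontrivial power in $A$, so it acts on $A$ as the scalar $1$. Thus $N$ is torsion-free and central-by-finite, hence abelian, and $t$ acts on it as a rational scalar $\lambda$. As a finitely generated torsion-free module over the principal ideal domain $\Z[\lambda,\lambda^{-1}]$, the group $N$ is free. So $\Gamma$ has the stated form.

Finally, if $\Gamma$ has the subgroup zeta function of $\Z^d$, then $\widehat\Gamma$ is $\zeta$-reversible by Theorem \ref{th:structure}. The series \eqref{eq:list} equals $\zeta(s)\zeta(s-1)\cdots\zeta(s-d+1)$ exactly when $k=d-1$ and either $k=0$ or $\lambda=\pm1$.
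\end{proof}

\end{document}
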